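\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture}{Conjecture}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}

\title{Stability of near-integrable discretised rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rounding a planar rotation to the integer lattice gives the invertible map
$(x,y)\mapsto(\fl{\lambda x}-y,x)$, $|\lambda|<2$, whose orbits are conjectured to be
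periodic. We prove stability in two limits where this map, after scaling, is a discontinuous
perturbation of an integrable Hamiltonian flow. Fix any bounded region of the scaled phase
space. For every sufficiently small angle of rotation, all orbits which meet this region are
periodic. As the angle approaches $\pi/2$, the same holds for a set of parameters of positive
density, and each orbit then remains for all time within a bounded number of lattice sites of
an invariant polygon of the flow. The proofs construct two kinds of obstacles to transport,
which take over the confining role of Kolmogorov-Arnold-Moser curves.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The invariant curves of a near-integrable area-preserving map play two roles. They carry the
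regular motions, and they fence in the irregular ones. When the phase space is a lattice,
these roles come apart. A lattice orbit which follows an unperturbed curve is a finite set,
and other orbits are free to step over it. The perturbation is discontinuous, so
Kolmogorov-Arnold-Moser (KAM) theory does not apply, and stability can indeed fail. In the
lattice oscillators studied by Alwani and Vivaldi \cite{AlwaniVivaldi}, a parity condition on
the parameters decides whether almost all points are periodic or almost all escape.

For singular maps of the plane, obstacles to transport often come from exact coincidences.
An invariant curve may survive because an orbit joins two singularities whose effects cancel
\cite{HenonWisdom,Bullett}. In the outer billiard of a quasi-rational polygon, a
commensurability condition produces invariant necklaces of polygons, which bound all orbits
\cite{VivaldiShaidenko,Kolodziej,GutkinSimanyi}. Without that condition there may be unbounded
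orbits \cite{Schwartz}.

This paper is concerned with the stability of the discretised rotation
\begin{equation}\label{eq:Map}
F:\Z^2\to\Z^2\hskip 30pt (x,y)\mapsto(\fl{\lambda x}-y,\,x)
\hskip 30pt \lambda=2\cos(2\pi\nu).
\end{equation}
Without rounding, this map would be conjugate to the rotation by $2\pi\nu$. The map $F$ is a
bijection, so an orbit is bounded precisely when it is periodic. It is also reversible: the
involution $G(x,y)=(y,x)$ conjugates $F$ to its inverse. The central problem, which arises
both in dynamics and in the theory of shift radix systems, is the following
\cite{ABPT,Vivaldi}.

\begin{conjecture}
If $|\lambda|<2$, then every point of $\Z^2$ is periodic under $F$.
\end{conjecture}

Apart from the trivial values $\lambda=0,\pm1$, the conjecture is known for eight quadratic
irrationals, for which the dynamics is exactly renormalisable \cite{LHV,KLV,ABPS}. For
arbitrary $\lambda$, Akiyama and Peth\H{o} \cite{AkiyamaPetho} obtained infinitely many
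periodic orbits by counting symmetric ones.

Reeve-Black and Vivaldi \cite{RBV13} singled out five limits, $\lambda\to0,\pm1,\pm2$, at which
the round-off disappears, and analysed the first. They found that on the scale
$\lambda^{-1}$ the orbits follow, for one revolution, the invariant polygons of an integrable
flow. They also proved that, in infinitely many classes of polygons, the symmetric orbits which
close after one revolution have positive density. This density vanishes at infinity, and the
orbits in question confine nothing. Stability was left as an open problem in \cite{RBV13}.
The long orbits were later explored numerically \cite{RBV15}, and their apparent stability is
recorded as unexplained in \cite{AlwaniVivaldi}.

Here we prove stability theorems for two of the five limits. They apply to
\textit{every} orbit in an arbitrarily large region of the scaled phase space, with no
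exceptional set and no assumption of symmetry. They appear as theorems \ref{thm:A} and
\ref{thm:B} in section \ref{sec:Main}.

For $\lambda\to0$ we construct finite invariant sets bounded by staircases, each of which
zigzags along an integrable polygon. These sets exist when $1/\lambda$ is near an integer with
enough small odd divisors, a condition which holds on a set of parameters of positive density.
Consecutive staircases are then a bounded number of lattice sites apart, so the Hamiltonian is
conserved for all time to within $O(\lambda)$. The use of commensurability is modelled on the
necklaces of outer billiards. To verify invariance we use McMillan's device of working with the
two reversing involutions separately \cite{McMillan}.

For $\lambda\to2$, the limit of small angles, the map $F$ is the leapfrog scheme for the
harmonic oscillator in integer arithmetic (cf.~\cite{LevesqueVerlet}). Here we obtain stability
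for \textit{all} parameters close to the limit. An exact staircase would now require a number of
coincidences which grows with the amplitude, and we use a different mechanism. We construct a
frontier which leaks, and arrange that every orbit which passes through a leak is carried to
the symmetry line $x=y$ within a bounded number of oscillations. By reversibility, the orbit
then comes back. This arrangement is specified by inequalities, so it tolerates small errors,
and Kronecker's theorem supplies an energy at which it occurs.

The paper is organised as follows. In section \ref{sec:Main} we describe the two integrable
limits and state the main theorems. In section \ref{sec:Staircases} we construct the staircases
and prove theorem \ref{thm:A}. The remaining sections deal with $\lambda\to2$. In section
\ref{sec:Bounces} we decompose the orbits into half-oscillations, called bounces. In section
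\ref{sec:Combs} we show that an ordered family of bounces passing through the discontinuities
separates the fast bounces from the slow ones (proposition \ref{prop:Comb}). In the final
section we combine two such families into a barrier (proposition \ref{prop:Barrier}), show that
barriers exist (proposition \ref{prop:Existence}), and deduce theorem \ref{thm:B}.

Our results do not settle the conjecture for any new value of $\lambda$, because for a fixed
parameter they cover a finite region. We have not removed the arithmetical condition in the
limit $\lambda\to0$, and we do not treat the limits $\lambda\to\pm1,-2$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The integrable limits and statement of the main theorems}\label{sec:Main}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The limit $\lambda\to0$}

The Hamiltonian introduced in \cite{RBV13} is
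\begin{equation}\label{eq:P}
\cP(x,y)=P(x)+P(y)\hskip 40pt P(x)=\fl{x}^2+(2\fl{x}+1)\{x\},
\end{equation}
where $\{x\}$ is the fractional part of $x$. The function $P$ is even, and it interpolates
$x^2$ linearly between the integers. The level sets of $\cP$ are convex polygons. As in
\cite{RBV13} we take $\lambda>0$, and place the lattice point $z$ at $\lambda z$.

For an integer $r\geq2$ let
$$
L_r=\mathrm{lcm}(1,3,5,\ldots,2r-1),
$$
and let $\Lambda_r$ be the set of $\lambda>0$ such that $|1/\lambda-N|<1/r$ for some positive
multiple $N$ of $L_r$. This is a union of open intervals, whose relative measure in
$(0,\epsilon)$ tends to $2/(rL_r)$ as $\epsilon\to0$.

\begin{maintheorem}\label{thm:A}
For every $r\geq2$ there is a constant $C$ with the following property. If
$\lambda\in\Lambda_r$ is sufficiently small, then every $z\in\Z^2$ with
$\cP(\lambda z)\leq r^2-1$ is periodic, its period is at most $C/\lambda$, and
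$$
\bigl|\cP(\lambda F^n(z))-\cP(\lambda z)\bigr|\leq C\lambda\hskip 40pt n\in\Z.
$$
\end{maintheorem}

The sequence $\lambda=1/n!$ eventually belongs to each $\Lambda_r$, so along this sequence
the theorem applies to every bounded region of the scaled plane. One revolution takes about
$\pi/\lambda$ iterations \cite[section 3]{RBV13}. Thus the orbits close after a bounded number
of revolutions.

\subsection{The limit $\lambda\to2$}

We now write $\lambda=2-1/N$, where $N$ is a large \textit{real} number. The orbits of $F$
are the sequences of points $(x_n,x_{n-1})$ which satisfy
\begin{equation}\label{eq:Leapfrog}
x_{n+1}-2x_n+x_{n-1}=-\lceil x_n/N\rceil .
\end{equation}
In the variables $q=x/N$ and $p=(x-y)/\sqrt N$ this is a difference scheme, with time step
$1/\sqrt N$, for the Hamiltonian
\begin{equation}\label{eq:H}
\cH(q,p)=\frac{p^2}{2}+U(q)\hskip 40pt U(q)=\int_0^q\lceil t\rceil\,dt=\frac{P(q)+q}{2}.
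\end{equation}
The potential vanishes on $[-1,0]$, it satisfies $U(-1-q)=U(q)$, and $U(j)=j(j+1)/2$ for
$j\in\Z$. The level sets of $\cH$ are made of parabolic arcs and two segments. As with the sides
of the polygons, the number of arcs grows without bound, and the lattice map perturbs the flow
at each junction.

The \textbf{energy} of $z=(x,y)\in\Z^2$ is $\cH_\lambda(z)=\cH(x/N,(x-y)/\sqrt N)$. Its
\textbf{amplitude} $\cA_\lambda(z)$ is the non-negative number $q$ such that
$U(q)=\cH_\lambda(z)$.

\begin{maintheorem}\label{thm:B}
Let $0<A_0<A_1$, and suppose that the interval $(A_0,A_1)$ contains a number whose fractional
part exceeds $1/2$. Then, for all $\lambda<2$ sufficiently close to $2$, every $z\in\Z^2$ with
$\cA_\lambda(z)\leq A_0$ is periodic, and
$$
\cA_\lambda(F^n(z))<A_1\hskip 40pt n\in\Z.
$$
\end{maintheorem}

The hypothesis holds whenever $A_1-A_0>1/2$, so $A_0$ is arbitrary. The invariant quadratic form
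of the rotation is
$$
x^2-\lambda xy+y^2=\Bigl(1-\frac1{4N}\Bigr)(x-y)^2+\frac{(x+y)^2}{4N},
$$
and the amplitude is bounded wherever this form is $O(N)$. So we have the following.

\begin{corollary}\label{cor:Ellipse}
For every $\rho>0$ there is $\epsilon>0$ such that, if $2-\epsilon<\lambda<2$, then all lattice
points in the ellipse $x^2-\lambda xy+y^2\leq\rho/(2-\lambda)$ are periodic under $F$.
\end{corollary}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Invariant staircases and proof of theorem \ref{thm:A}}\label{sec:Staircases}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we fix $r\geq2$ and $\lambda\in\Lambda_r$. We write $L=L_r$, we let $N$ be
the multiple of $L$ nearest to $1/\lambda$, and we let $s\in\{-1,0,1\}$ be the sign of
$1/\lambda-N$.

We first remove the bias of the floor function. Let $\Hh=\Z+\frac12$, let $\Hh_+$ be its
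positive part, and let $\iota(x)=2x+\frac12$. We apply $\iota$ to points coordinatewise.
Let $g_s$ be the odd function on $\Hh$ given by
$$
g_s(X)=1+2\,\#\{m\geq1\,:\,X>2mN+s\}\hskip 40pt X>0,
$$
and define
$$
T:\Hh^2\to\Hh^2\hskip 40pt T(X,Y)=(g_s(X)-Y,\,X).
$$

\begin{lemma}\label{lem:Centre}
If $|\iota(x)|<2rN+s$, then $\iota(F(x,y))=T(\iota(x,y))$.
\end{lemma}

\begin{proof}
Let $1/\lambda=N+\alpha$, and let $m$ be an integer with $|m|\leq r$, so that $|m\alpha|<1$.
The inequality $\lambda x\geq m$ means $x\geq mN+1$ if $m\alpha>0$, and $x\geq mN$ otherwise.
In all cases
$$
\lambda x\geq m\quad\Leftrightarrow\quad\iota(x)>2mN+s\,\mathrm{sgn}(m).
$$
Hence $2\fl{\lambda x}+1=g_s(\iota(x))$ in the stated range. It remains to note that
$\iota(\fl{\lambda x}-y)=2\fl{\lambda x}+1-\iota(y)$.
\end{proof}

The map $T$ is the reflection $(X,Y)\mapsto(X,g_s(X)-Y)$ followed by $G$. So a set is invariant
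under $T$ if it is invariant under $G$ and, for each $X$, its column over $X$ is symmetric about
$g_s(X)/2$. We shall build such sets around level curves of the rescaled Hamiltonian
$$
\cE(X,Y)=2N\,\cP\Bigl(\frac X{2N},\frac Y{2N}\Bigr).
$$
We say that an integer $E$ is \textbf{resonant} if
$$
0<E<2Nr^2\hskip 30pt\mbox{and}\hskip 30pt E\equiv N\pmod{L^2}.
$$
The next lemma says that the flow of $\cE$ covers each side of a resonant polygon in integer
time.

\begin{lemma}\label{lem:Nodes}
Let $E$ be resonant. There are integers $0=X_0<X_1<\cdots<X_k<2rN$, which include all multiples
of $2N$ in $[0,X_k]$, such that $\cE(X_i,X_{k-i})=E$ for all $i$, and
\begin{equation}\label{eq:Nodes}
X_{k-i}-X_{k-i-1}=g_0(X)\hskip 40pt X_i<X<X_{i+1},\quad 0\leq i<k.
\end{equation}
Furthermore, $k\geq2$ and $X_k-X_{k-1}=1$.
\end{lemma}

\begin{proof}
The part of the curve $\cE=E$ in the first quadrant is the graph of a strictly decreasing
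function, and it lies in $[0,2rN)^2$. Consider a side of it, contained in the box
$2N(m,n)+[0,2N]^2$. The numbers $a=2m+1$ and $b=2n+1$ divide $L$, and hence $N$. Since
$P(t)=at-(a^2-1)/4$ on $[m,m+1]$, the side lies on the line
$$
aX+bY=E-N+N(a^2+b^2)/2 .
$$
The odd number $ab$ divides $E-N$, $Na^2$ and $Nb^2$. Therefore $X/b+Y/a$ is an integer along
the side. At an end-point, one coordinate is a multiple of $2N$, so $X/b$ and $Y/a$ are both
integers there. It follows that the side is an integer multiple of the vector $(b,-a)$.

We cut each side into copies of this vector, and let $X_0,\ldots,X_k$ be the abscissas of the
points of subdivision, end-points included. The construction is invariant under $G$, so the
$i$th point is $(X_i,X_{k-i})$. Since $g_0=a$ over the box, we obtain (\ref{eq:Nodes}). The case
$i=0$ gives $X_k-X_{k-1}=1$. If $k=1$, then $E=\cE(0,1)=1$, which is impossible because $L$
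divides $E$.
\end{proof}

A \textbf{diagram} is a finite set of the form $D=\{(X,Y)\in\Hh_+^2:Y<H(X)\}$, where the
\textbf{profile} $H$ is a non-increasing function from $\Hh_+$ to the non-negative integers.
Given $D$, we define three diagrams $D_s$, with profiles $H_s$. We let $D_0=D$. We let $D_1$ be
the union of $D$ and its translates by $(1,0)$ and $(0,1)$. We let $D_{-1}$ be the set of points
of $D$ whose translates by $(1,0)$ and $(0,1)$ both lie in $D$. If $D$ is invariant under $G$,
then so is each $D_s$. Where $H(X)>0$ we have
\begin{equation}\label{eq:Profiles}
H_1(X)=\max(H(X)+1,H(X-1))\hskip 25pt H_{-1}(X)=\min(H(X)-1,H(X+1)),
\end{equation}
with the convention $H(-\frac12)=0$. Where $H(X)=0$ we have $H_1(X)=H(X-1)$ and $H_{-1}(X)=0$.

For resonant $E$, let $D^+$ and $D^-$ be the sets of points of $\Hh^2$ lying in the rectangles
$(X_i,X_{i+1})\times(X_j,X_{j+1})$ with $i+j\leq k-1$ and $i+j\leq k-2$, respectively. They are
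bounded by the two staircases through the points $(X_i,X_{k-i})$, one outside the polygon and
one inside. Both are $G$-invariant diagrams, and their profiles are
$$
H^+(X)=X_{k-i}\hskip 30pt H^-(X)=X_{k-i-1}\hskip 40pt X_i<X<X_{i+1}.
$$

\begin{lemma}\label{lem:Profiles}
The profiles $H^\pm_s$ vanish for $X>X_k+s$, and $H_s^+(X)-H_s^-(X)=g_s(X)$ for $0<X<X_k+s$.
\end{lemma}

\begin{proof}
The first statement follows from the formulae for $H_s$. For $s=0$ the second statement is
(\ref{eq:Nodes}). Let $s=\pm1$ and $0<X<X_k+s$.

Suppose that one of $X_1,\ldots,X_k$ lies between $X$ and $X-s$. Across this point each profile
drops by at least 1, unless it vanishes on both sides. So $H^\pm_s(X)=H^\pm(X-s)$. Since
$0<X-s<X_k$, the difference of the two profiles is $g_0(X-s)=g_s(X)$.

Otherwise we have $X<X_{k-1}$, because $X_k-X_{k-1}=1$ and $k\geq2$. So $H^\pm(X)>0$, and
(\ref{eq:Profiles}) gives $H^\pm_s(X)=H^\pm(X)+s$. The difference is $g_0(X)$. This is equal to
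$g_s(X)$, as no positive multiple of $2N$ lies between $X$ and $X-s$.
\end{proof}

\begin{proposition}\label{prop:Staircase}
For every resonant $E$ there is a finite set $K_E\subset\Z^2$ such that $F(K_E)=K_E$ and
$$
\{z\in\Z^2:\cE(\iota(z))\leq E-4r^2\}\ \subset\ K_E\ \subset\
\{z\in\Z^2:\cE(\iota(z))\leq E+4r^2\}.
$$
\end{proposition}

\begin{proof}
Let $K$ be the set of $(X,Y)\in\Hh^2$ such that $(|X|,|Y|)$ belongs to $D^+_s$ if $XY>0$, and
to $D_s^-$ if $XY<0$. It is invariant under $G$. A non-empty column of $K$ over $X>0$ is the
interval $-H_s^-(X)<Y<H_s^+(X)$, which is symmetric about $g_s(X)/2$ by lemma
\ref{lem:Profiles}. The same holds for $X<0$, since $K=-K$ and $g_s$ is odd. Thus $T(K)=K$.
We have $|X|<2rN+s$ on $K$, so by lemma \ref{lem:Centre} the map $F$ sends the finite set
$K_E=\iota^{-1}(K)$ into itself, hence onto itself.

Each point of $D^+$ lies below and to the left of a corner $(X_{i+1},X_{k-i})$, where
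$\cE\leq E+(2r-1)^2$. Each point of $\Hh_+^2\setminus D^-$ lies above and to the right of a
corner $(X_i,X_{k-i-1})$, where $\cE\geq E-(2r-1)^2$. Now, a point of $D_s^+$ is within one
unit step of $D^+$, and a point of $\Hh_+^2\setminus D_s^-$ is within one unit step of
$\Hh_+^2\setminus D^-$. A unit step starting in the square $[0,2rN]^2$ changes $\cE$ by at most
$2r+1$. This square contains $D^+$, and outside it we have $\cE>E$. Since
$(2r-1)^2+2r+1\leq4r^2$ and $D_s^-\subset D_s^+$, the two inclusions follow.
\end{proof}

For example, let $\lambda=1/3$, $r=2$ and $E=21$. The numbers $X_i$ are $0,3,6,9,10,11$, and
the columns of $K_E$ are the following intervals.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$x$ & $-5$ & $-4$ & $-3,-2,-1$ & $0,1$ & $2$ & $3,4$ & $5$\\
\hline
$y$ & $[-3,1]$ & $[-4,2]$ & $[-5,4]$ & $[-5,5]$ & $[-4,4]$ & $[-3,4]$ & $[0,1]$\\
\hline
\end{tabular}
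\end{center}
This set is symmetric under $G$, and the end-points of each column add up to $\fl{x/3}$.

\begin{proof}[Proof of theorem \ref{thm:A}]
Write $\cE(z)$ for $\cE(\iota(z))$, and let $M=L^2+8r^2$. Suppose that $\cE(z)+M<2Nr^2$. Then
the least integer $E\geq\cE(z)+4r^2$ congruent to $N$ modulo $L^2$ is resonant, and $z\in K_E$.
So $z$ is periodic, and $\cE\leq\cE(z)+M$ along its orbit. If $\cE(z)+2M<2Nr^2$, then the same
argument applies to every point of the orbit, and therefore
\begin{equation}\label{eq:Annulus}
|\cE(F^n(z))-\cE(z)|\leq M\hskip 40pt n\in\Z.
\end{equation}
Since $|1/\lambda-N|<1$ and $\cP$ is locally Lipschitz, we have
$\cE(z)/2N=\cP(\lambda z)+O(\lambda)$ wherever either side is at most $r^2$. So for small
$\lambda$ the bound (\ref{eq:Annulus}) holds whenever $\cP(\lambda z)\leq r^2-1$, and it gives
the stated estimate for $\cP$. Finally, the annulus defined by (\ref{eq:Annulus}) meets
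$O(1/\lambda)$ columns of the lattice, each in $O(1)$ points because $|P'|\geq1$. This bounds
the period.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Walls and bounces}\label{sec:Bounces}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

From now on $\lambda=2-1/N$, with $N$ large. Equation (\ref{eq:Leapfrog}) describes a particle
which moves freely in the interval $(-N,0]$, and is pushed back on either side by a force which
grows in unit steps. We treat the two sides at once.

A \textbf{wall} is a sequence of real numbers $c_1<c_2<\cdots$, called \textbf{thresholds},
such that $|c_j-(j-1)N|\leq1$. A \textbf{bounce} at this wall is a non-constant real sequence
$(x_n)_{n\in\Z}$, with integer differences, which satisfies
\begin{equation}\label{eq:Bounce}
x_{n+1}-2x_n+x_{n-1}=-g(x_n)\hskip 40pt g(x)=\#\{j\,:\,c_j\leq x\}.
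\end{equation}
We identify bounces which differ by a shift of the index. A bounce is concave, and it tends to
$-\infty$ in both directions. Its terms below $c_1$ form two arithmetic progressions, one
\textbf{incoming} and one \textbf{outgoing}. Their spacings are positive integers, the
\textbf{entry speed} and the \textbf{exit speed}. Either progression determines the bounce.

For integers $x_n>-N$, equation (\ref{eq:Leapfrog}) coincides with (\ref{eq:Bounce}) for the
\textbf{right wall} $c_j=\fl{(j-1)N}+1$. For $x_n\leq0$, the change of coordinate
\begin{equation}\label{eq:Flip}
x\mapsto-N-x
\end{equation}
turns (\ref{eq:Leapfrog}) into (\ref{eq:Bounce}) for the \textbf{left wall} $c_j=(j-1)N$.

Let $z=(x,y)$ be a lattice point with $|x-y|<N$. Then $x$ and $y$ are both greater than $-N$, or
both at most 0. Unless $z$ is a fixed point of $F$, they are consecutive terms of a bounce at
the corresponding wall, and we say that $z$ \textbf{lies on} this bounce. If the exit speed is
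less than $N/2$, then the orbit follows the bounce until two consecutive outgoing terms fall in
the free interval. After the change of coordinate (\ref{eq:Flip}), these are incoming terms of
a bounce at the other wall. So, for as long as the speeds remain below $N/2$, the orbit is a
succession of bounces at alternate walls, and the exit speed of each is the entry speed of the
next.

A single bounce has little effect on the energy.

\begin{lemma}\label{lem:Energy}
Let $A>0$, and let $z$ be a point with $\cA_\lambda(z)\leq A$ which lies on a bounce. Then all
points lying on this bounce have energy $\cH_\lambda(z)+O(N^{-1/2})$, and if $v$ is its entry
or exit speed, then $v^2/2N=\cH_\lambda(z)+O(N^{-1/2})$. The implied constants depend only on
$A$.
\end{lemma}

\begin{proof}
Let $S(x)=\int_{-\infty}^xg(t)\,dt$ and $I_n=(x_n-x_{n-1})^2+S(x_n)+S(x_{n-1})$. From
(\ref{eq:Bounce}) we find
$$
I_{n+1}-I_n=\int_{x_{n-1}}^{x_{n+1}}\bigl(g(t)-g(x_n)\bigr)\,dt .
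$$
For $-N\leq x\leq O(N)$ we have $S(x)=NU(x/N)+O(1)$. Using also the symmetry of $U$, we see that
$I_n=2N\cH_\lambda+O(\sqrt N)$ at those points on the bounce where either side is $O(N)$.

Consider the largest interval of times, containing that of $z$, on which
$I_n\leq(2U(A)+1)N$. On this interval the steps are $O(\sqrt N)$ and $g=O(1)$, so each increment
of $I_n$ is $O(\sqrt N)$. An increment vanishes if $g$ takes the same value at
$x_{n-1},x_n,x_{n+1}$. By concavity each threshold is crossed at most twice, so only $O(1)$
increments are non-zero. Hence $I_n$ varies by $O(\sqrt N)$, and for large $N$ the interval is
the whole of $\Z$. Finally, $I_n=v^2$ along the incoming and outgoing progressions.
\end{proof}

The task is to show that these small changes cannot accumulate. For this purpose we label a
bounce by its turning point. The \textbf{height} of a bounce is $u=\max_nx_n$. We let $n=0$ be
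the first time at which the maximum is attained, and write $w_n=x_n-x_{n+1}$, so that
\begin{equation}\label{eq:Fall}
x_{n+1}=x_n-w_n\hskip 40pt w_{n+1}=w_n+g(x_{n+1}).
\end{equation}
Since $w_{-1}<0\leq w_0$, the integer $i=w_0$ satisfies $0\leq i<g(u)$. We call it the
\textbf{type} of the bounce, and we also regard it as a residue modulo $g(u)$. Height and type
determine the bounce, which we denote by $B(u,i)$. We shall use two consequences of
reversibility.
\begin{enumerate}[(R1)]
\item The time-reverse of $B(u,i)$ is $B(u,-i)$. Indeed, if $i\neq0$, then the maximum is
attained only once, and $x_0-x_{-1}=g(u)-i$; if $i=0$, then $x_0=x_1$.
\item If an orbit of $F$ contains a bounce of type 0, then $x_n=x_{1-n}$ along the whole orbit,
because both sides satisfy (\ref{eq:Leapfrog}) and agree for $n=0,1$.
\end{enumerate}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
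\section{Combs}\label{sec:Combs}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We fix a wall and an integer $r\geq1$. The bounces with height in $[c_r,c_{r+1})$ have $r$
possible types, and they cross $r$ thresholds. We shall select one bounce of each type, in such
a way that each of them lands exactly on its own threshold on the way down, and we shall
interleave them into a single sequence. We require this sequence to be eventually monotone, as
for the ordered (Birkhoff) orbits of twist maps.

The data are a permutation $(i_1,\ldots,i_r)$ of $(0,\ldots,r-1)$, and integers
$m_1>\cdots>m_r\geq1$. The bounce of type $i_j$ is to reach $c_j$ at time $m_j$. We let
$$
k_j=i_j+rm_j\hskip 40pt V=m_1+\cdots+m_r,
$$
so that $k_1>\cdots>k_r\geq r$. We define a sequence $(W_k)_{k\geq0}$ by $W_0=0$ and
\begin{equation}\label{eq:Wstep}
W_{k+1}-W_k=\begin{cases}
1&\mbox{if $k\equiv k_j\pmod r$ and $k<k_j$, for some $j$}\\
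0&\mbox{otherwise.}\end{cases}
\end{equation}
Then $W_k=k$ for $k\leq r$, and $W_k=V$ for $k\geq k_1$. Summing (\ref{eq:Wstep}), we obtain
\begin{align}
W_k-W_{k-r}&=\#\{j\,:\,k\leq k_j\}&&k\geq r,\label{eq:Wforce}\\
W_{i+rn}&=\sum_{j=1}^r\min(n+[i>i_j],\,m_j)&&0\leq i<r,\quad n\geq0,\label{eq:Wclosed}
\end{align}
where $[\,\cdot\,]$ is 1 if the enclosed condition holds, and 0 otherwise.

The \textbf{comb} with these data is the real sequence $(Y_k)_{k\geq0}$ determined by
$$
Y_{k+r}=Y_k-W_k\hskip 40pt Y_{k_j}=c_j\quad(1\leq j\leq r).
$$
We call $V$ its \textbf{speed}. Its \textbf{heights} are the numbers $u_i=Y_i$, $0\leq i<r$,
which we extend to all $i\in\Z$ with period $r$. Note that $Y_r=Y_0=u_r$. From (\ref{eq:Wstep})
we have
\begin{equation}\label{eq:Gaps}
Y_k-Y_{k+1}=u_{i_j}-u_{i_j+1}+\min(n,m_j)\hskip 40pt k=i_j+rn.
\end{equation}
For $i\in\Z$, the \textbf{phase} $\phi_i$ is the value of $Y_{i+rn}+nV$ for all large $n$. Its
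residue modulo $V$ depends only on $i$ modulo $r$, and we have
\begin{equation}\label{eq:Phases}
\phi_{i_1}\equiv c_1\pmod V,\hskip 30pt
\phi_i-\phi_{i+1}=u_i-u_{i+1}+m_j\quad\mbox{if }i\equiv i_j\pmod r.
\end{equation}

We say that the comb has \textbf{clearance} $\omega>0$ if
\begin{equation}\label{eq:Clearance}
u_i-u_{i+1}+m_r-1\geq\omega\hskip 20pt\mbox{and}\hskip 20pt u_i+\omega\leq c_{r+1}
\hskip 30pt\mbox{for all }i.
\end{equation}
In this case (\ref{eq:Gaps}) gives $Y_k-Y_{k+1}\geq\omega$ for $k\geq k_r-r$. Since also
$Y_{k+r}\leq Y_k$ for all $k$, we obtain, with the convention $k_{r+1}=-1$,
\begin{equation}\label{eq:Order}
Y_k\geq c_j\quad(k\leq k_j)\hskip 30pt Y_k\leq c_j-\omega\quad(k>k_j)
\hskip 30pt 1\leq j\leq r+1.
\end{equation}

The exit speed need not be a monotone function of the height. The second part of the next result
shows that, nevertheless, a comb separates exactly the bounces which reach its speed from those
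which do not.

\begin{proposition}\label{prop:Comb}
Consider a comb with speed $V$ and clearance $\omega$.
\begin{enumerate}[(i)]
\item If $0\leq y<\omega$, then $u_i+y\in[c_r,c_{r+1})$, the bounce $B(u_i+y,i)$ has exit speed
$V$, and its outgoing terms are congruent to $\phi_i+y$ modulo $V$.
\item A bounce $B(u,i)$ has exit speed at least $V$ if and only if either $u\geq c_{r+1}$, or
$u\in[c_r,c_{r+1})$ and $u\geq u_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $0\leq i<r$. By (\ref{eq:Order}) we have $g(Y_k+y)=\#\{j:k\leq k_j\}$ for all $k\geq0$;
in particular $g(u_i+y)=r$. By (\ref{eq:Wforce}), the pair $x_n=Y_{i+rn}+y$, $w_n=W_{i+rn}$
solves (\ref{eq:Fall}) for $n\geq0$, with $x_0=u_i+y$ and $w_0=i$. The claim follows.

(ii) For an integer $w\geq0$ let $\kappa(w)=\sup\{k:W_k\leq w\}$, and put $Y_\infty=-\infty$.
We say that a pair $(x,w)$ is \textit{high} if $x\geq Y_{\kappa(w)}$. All pairs with $w\geq V$
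are high, and so are all pairs with $x\geq c_{r+1}$. We claim that a pair $(x,w)$ is high if and
only if its image
$$
(x',w')=(x-w,\,w+j)\hskip 40pt j=g(x')
$$
under (\ref{eq:Fall}) is high.

If $w\geq V$ or $j>r$, then both pairs are high, so we assume that $w<V$ and $j\leq r$. Then
$W_{\kappa(w)}=w$, because $W$ increases in unit steps. Let $l=\kappa(w)+r$ and
$l'=\kappa(w+j)$. The first pair is high precisely when $x'\geq Y_l$, and the second precisely
when $x'\geq Y_{l'}$.

Put $k_0=\infty$, and consider an integer $k$ with $k_{j+1}<k\leq k_j$. For such $k$ the
conditions $k\leq l$ and $k\leq l'$ are equivalent. Indeed, if $k\geq r$, then they read
$W_{k-r}\leq w$ and $W_k\leq w+j$, and $W_k=W_{k-r}+j$ by (\ref{eq:Wforce}). If $k<r$, then
$j=r$ and both conditions hold. This leaves three possibilities:
$$
l=l',\hskip 30pt l,l'\leq k_{j+1},\hskip 30pt\mbox{or}\hskip 30pt l,l'\geq k_j.
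$$
In the first case there is nothing to prove. In the second, (\ref{eq:Order}) gives
$Y_l,Y_{l'}\geq c_{j+1}>x'$, and neither pair is high. In the third we have $j\geq1$, as $l$ is
finite; then $Y_l,Y_{l'}\leq c_j\leq x'$, and both pairs are high. This proves the claim.

Along a bounce, $x_n$ tends to $-\infty$, and $w_n$ is eventually equal to the exit speed. So
the exit speed is at least $V$ if and only if $(x_n,w_n)$ is high for large $n$, that is, if and
only if $(u,i)$ is high. If $u\geq c_{r+1}$, this is the case. If $u<c_{r+1}$, then $0\leq i<r$
and $\kappa(i)=i$, so the condition is $u\geq u_i$; it implies $u\geq c_r$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Barriers and proof of theorem \ref{thm:B}}\label{sec:Barriers}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

By proposition \ref{prop:Comb} and (R1), a bounce $B(u,i)$ has entry speed less than $V$ and
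exit speed at least $V$ precisely when
\begin{equation}\label{eq:Leak}
u\in[c_r,c_{r+1})\hskip 20pt\mbox{and}\hskip 20pt u_i\leq u<u_{-i}.
\end{equation}
If we had $u_i=u_{-i}$ for all $i$, then no bounce could cross the speed $V$. This amounts to
$$
h=\lceil r/2\rceil-1
$$
exact equations. We shall allow them to fail slightly, and control the orbits which leak
through.

\subsection{The confining mechanism}

We use the same data $(i_j)$, $(m_j)$ to define a comb at each of the two walls. Given one wall,
a prime will denote a quantity attached to the other. We say that the two combs form a
\textbf{barrier} of speed $V$ if $V<N/2$, and if there is $\delta>0$ such that both combs have
clearance $(4h+1)\delta$, and the following conditions hold at each wall, for $1\leq i\leq h$
and some real numbers $\sigma_i$:
\begin{gather}
0<u_{-i}-u_i<2\delta,\label{eq:B1}\\
-N-\phi_i-\phi'_{1-i}\equiv\sigma_i\pmod V\hskip 30pt
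|\sigma_i-4(h+1-i)\delta|<\delta.\label{eq:B2}
\end{gather}
The first condition restricts the leaks to the types $1,\ldots,h$. The second will ensure that
the type of a leaking orbit drops by one at each bounce.

\begin{proposition}\label{prop:Barrier}
Suppose that there is a barrier of speed $V$. If an orbit of $F$ contains a bounce with entry
speed less than $V$, then this bounce and all subsequent ones have exit speed at most $V$.
\end{proposition}

\begin{proof}
If the exit speed of the given bounce is also less than $V$, we pass to the next bounce.
Otherwise (\ref{eq:Leak}) holds. Now $u_{-i}=u_i$ if $2i\equiv0\pmod r$, while (\ref{eq:B1})
gives $u_{-i}<u_i$ for $-h\leq i\leq-1$. So the type $i$ lies between 1 and $h$. By
(\ref{eq:B1}) again, the bounce has the form
\begin{equation}\label{eq:Channel}
B(u_i+y,i)\hskip 40pt 0\leq y<(4(h-i)+3)\delta.
\end{equation}

We claim that any bounce of the form (\ref{eq:Channel}) with $1\leq i\leq h$ has exit speed $V$,
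and is followed by a bounce of the same form at the other wall, with $i-1$ in place of $i$.
The number $y$ is less than the clearance, so the exit speed is $V$ by proposition
\ref{prop:Comb}(i). By (\ref{eq:Flip}) and (\ref{eq:B2}), the incoming terms of the next bounce
are congruent modulo $V$ to
$$
-N-\phi_i-y\equiv\phi'_{1-i}+(\sigma_i-y),\hskip 20pt\mbox{where}\hskip 20pt
0<\sigma_i-y<(4(h-i)+5)\delta\leq(4h+1)\delta.
$$
By proposition \ref{prop:Comb}(i) at the other wall, this is the outgoing progression of
$B(u'_{1-i}+\sigma_i-y,\,1-i)$. So the next bounce is the time-reverse of the latter. By (R1) it
is equal to $B(u'_{i-1}+y',\,i-1)$, where
$$
y'=\sigma_i-y+(u'_{1-i}-u'_{i-1}).
$$
The term in brackets is zero if $i=1$, and lies in $(0,2\delta)$ otherwise. Hence
$0<y'<(4(h-i)+7)\delta$, and the claim is proved.

It follows that the orbit performs bounces of types $i,i-1,\ldots,1,0$, with speed $V$ between
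them. By (R2), the next $i$ bounces are the time-reverses of those of types $1,\ldots,i$. Their
exit speeds are equal to $V$, except for the last, which is the entry speed of the first bounce
and so is less than $V$. We are back in the initial situation, and the result follows by
induction.
\end{proof}

\subsection{Existence of barriers}

We use Kronecker's theorem in the following form \cite[theorem 444]{HardyWright}: if the
components of $\mathbf{v}\in\R^d$ are linearly independent over $\Q$, then the ray
$\{\theta\mathbf{v}:\theta\geq0\}$ is dense in $\R^d/\Z^d$. By compactness, for each $\zeta>0$
there is then $\Theta$ such that the segment $0\leq\theta\leq\Theta$ passes within $\zeta$ of
every point of the torus.

\begin{proposition}\label{prop:Existence}
Let $r\geq1$. All but countably many $q\in(r-\frac12,r)$ have the following property: for all
sufficiently large real $N$ there is a barrier of speed $V=\sqrt{2U(q)N}+O(1)$.
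\end{proposition}

\begin{proof}
We design the heights of the combs in scaled units, and then realise the design approximately
with integers $m_j$.

\medskip\noindent\textit{Step 1: the integrable orbit.}
Consider the orbit of $\cH$ which starts from rest at $q$. For $1\leq j\leq r$ it reaches the
point $j-1$ with speed $p_j$ at time $\tau_j$, where
\begin{equation}\label{eq:Times}
p_j=\sqrt{2U(q)-j(j-1)}\hskip 25pt\tau_j=t_j+\cdots+t_r\hskip 25pt t_j=\frac{p_j-p_{j+1}}{j},
\end{equation}
and $p_{r+1}=0$. Its speed at time $t\leq\tau_1$ is $\sum_j\min(t,\tau_j)$. In particular
$p_1=\sum_j\tau_j$. Integrating the speed from 0 to $\tau_l$, we find
\begin{equation}\label{eq:Q}
Q_l(\tau)=q-(l-1),\hskip 20pt\mbox{where}\hskip 20pt
Q_l(\tau)=\frac l2\,\tau_l^2+\sum_{j>l}\Bigl(\tau_j\tau_l-\frac{\tau_j^2}2\Bigr).
\end{equation}
The Jacobian matrix $J$ of $(Q_1,\ldots,Q_r)$ at $\tau=(\tau_1,\ldots,\tau_r)$ is triangular,
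with diagonal entries $l\tau_l+\sum_{j>l}\tau_j>0$, so it is invertible. Writing a dot for the
derivative with respect to $q$, we obtain from (\ref{eq:Q})
\begin{equation}\label{eq:J}
J\dot\tau=(1,\ldots,1).
\end{equation}
For $j<r$ we have $p_j^2-p_{j+1}^2=2j$, and hence $t_j=2/(p_j+p_{j+1})$. Moreover
$p_r^2=2r(q-r+1)>r$, because $q>r-\frac12$. Therefore
\begin{equation}\label{eq:Slow}
0<t_1<\cdots<t_{r-1}<\frac1{p_r}<\frac{p_r}r=\tau_r.
\end{equation}

\medskip\noindent\textit{Step 2: the choice of $q$.}
We require that the components of
$$
\mathbf{v}=(\dot\tau_1,\ldots,\dot\tau_r,\ \dot p_1/p_1^2)\in\R^{r+1}
$$
be linearly independent over $\Q$. By (\ref{eq:Times}), the vectors $(\tau_j)$ and $(p_j)$ are
related by an invertible rational matrix, and $\dot p_j=r/p_j$. So we need the independence of
$p_1^{-1},\ldots,p_r^{-1},p_1^{-3}$. As functions of $X=2U(q)$, these are $(X-j(j-1))^{-1/2}$,
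$1\leq j\leq r$, and $X^{-3/2}$. They are analytic, and they are linearly independent as
functions, since their singularities differ in position or in order. Hence each non-trivial
rational relation holds for at most countably many $q$. We exclude these values, and fix $q$.

\medskip\noindent\textit{Step 3: the design.}
We choose the permutation given by
$$
i_{2n-1}=r-n,\quad i_{2n}=n\quad(1\leq n\leq h),\hskip 25pt i_r=0,\hskip 25pt
i_{r-1}=r/2\quad\mbox{if $r$ is even}.
$$
Let $(\alpha_i)$ be the $r$-periodic sequence with $\alpha_{i_j}=\tau_j$. Then
$\alpha_{-i}-\alpha_i=t_{2i-1}$ for $1\leq i\leq h$. Given $\eta\geq0$, we let
$$
\gamma_0=0\hskip 40pt\gamma_i=t_{2i-1}-\gamma_{i-1}-4\eta+[i=1]\,\eta\quad(1\leq i<h).
$$
We define an $r$-periodic sequence $(\beta_i)$ of target heights by $\beta_0=0$ and
$$
\beta_{i+1}=\beta_i-\gamma_i\quad(0\leq i<h),\hskip 20pt
\beta_{-i}=\beta_i+\eta\quad(1\leq i\leq h),\hskip 20pt
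\beta_{r/2}=\beta_h\quad\mbox{if $r$ is even}.
$$
Let $\ell_i=\beta_i-\beta_{i+1}+\alpha_i$. For $1\leq i<h$ we have
$\ell_i=\gamma_i+\alpha_i$ and $\ell_{-i}=-\gamma_{i-1}+[i=1]\,\eta+\alpha_{-i}$, so that
\begin{equation}\label{eq:Design}
\ell_{-i}-\ell_i=4\eta\hskip 40pt1\leq i<h.
\end{equation}
If $\eta=0$, then (\ref{eq:Slow}) gives $0\leq\gamma_i\leq t_{2i-1}<\tau_r$ for $1\leq i<h$, by
induction, and each difference $\beta_i-\beta_{i+1}$ is either zero or one of the numbers
$\pm\gamma_n$. By continuity we can fix $\eta>0$ so small that
\begin{equation}\label{eq:Room}
\beta_i-\beta_{i+1}+\tau_r>(4h+2)\eta\hskip 40pt\mbox{for all }i.
\end{equation}

\medskip\noindent\textit{Step 4: the heights of a comb.}
At either wall we have $u_{i_l}=c_l+\sum_{n=0}^{m_l-1}W_{i_l+rn}$. The sum
$\sum_{n=0}^{m_l-1}\min(n,m_j)$ is equal to $m_l(m_l-1)/2$ if $j\leq l$, and to
$m_jm_l-m_j(m_j+1)/2$ if $j>l$. Replacing $n$ by $n+1$ in the summand adds $m_{\max(j,l)}$.
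So (\ref{eq:Wclosed}) gives
$$
u_{i_l}=c_l+Q_l(m)+R_l(m),
$$
where $m=(m_1,\ldots,m_r)$, and $R_l$ is a linear form which depends only on the permutation.
Let $e\in\R^r$ be the solution of
$$
(Je)_l+R_l(\tau)=\beta_{i_l}\hskip 40pt1\leq l\leq r.
$$
Let $\zeta>0$ be small, and let $\Theta$ correspond to $\mathbf{v}$ and $\zeta$ in Kronecker's
theorem. We look for an integer vector of the form
\begin{equation}\label{eq:m}
m=\sqrt N\,\tau+e+\theta\dot\tau+\xi\hskip 40pt0\leq\theta\leq\Theta,\quad
\|\xi\|_\infty\leq\zeta.
\end{equation}
In what follows the constants implied by $O(\zeta)$ depend only on $q$ and $\eta$, and $N$ is
large in terms of $q,\eta,\zeta,\Theta$.

For any such $m$ we have $m_1>\cdots>m_r\geq1$ and $V=p_1\sqrt N+O(1)<N/2$. Expanding the
quadratic forms, and using (\ref{eq:Q}) and (\ref{eq:J}), we find at both walls
\begin{equation}\label{eq:Heights}
u_i=Nq+\sqrt N\,\bigl(\theta+\beta_i+O(\zeta)\bigr).
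\end{equation}
Put $\delta=\eta\sqrt N$. If $\zeta$ is small enough, then (\ref{eq:Heights}) implies
(\ref{eq:B1}). Together with (\ref{eq:Room}) and $q<r$, it also implies (\ref{eq:Clearance})
with $\omega=(4h+1)\delta$.

\medskip\noindent\textit{Step 5: the phases.}
From (\ref{eq:Phases}) and (\ref{eq:Heights}) we have, at both walls,
$$
\phi_i-\phi_{i+1}=\sqrt N\,\bigl(\ell_i+O(\zeta)\bigr).
$$
Since $\phi_{i_1}\equiv c_1\pmod V$ and $|c_1|\leq1$, there is a constant $\chi$, depending only
on the numbers $\ell_i$, such that $\phi_1+\phi_0'\equiv\sqrt N(\chi+O(\zeta))$ modulo $V$.
When $i$ increases by 1, the sum $\phi_i+\phi'_{1-i}$ increases by
$\sqrt N(\ell_{-i}-\ell_i+O(\zeta))$. So (\ref{eq:Design}) gives
$$
\phi_i+\phi'_{1-i}\equiv\sqrt N\,\bigl(\chi+4(i-1)\eta+O(\zeta)\bigr)\pmod V
\hskip 40pt1\leq i\leq h.
$$
Thus, for small $\zeta$, all the conditions (\ref{eq:B2}), at both walls, follow from the single
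condition
\begin{equation}\label{eq:Last}
\frac NV\equiv-\frac{\chi+4h\eta}{p_1}+O(\zeta)\pmod1,
\end{equation}
which on multiplication by $V$ gives $-N\equiv\sqrt N(\chi+4h\eta+O(\zeta))$ modulo $V$.
Summing the components of (\ref{eq:m}), we have
$V=p_1\sqrt N+\sum_je_j+\theta\dot p_1+O(\zeta)$, and hence
$$
\frac NV=\frac{\sqrt N}{p_1}-\frac{\sum_je_j}{p_1^2}-\theta\,\frac{\dot p_1}{p_1^2}+O(\zeta).
$$
So there is an integer vector (\ref{eq:m}) satisfying (\ref{eq:Last}), provided that
$\theta\mathbf{v}$ lies within $\zeta$ of the point
$$
\Bigl(-\sqrt N\,\tau-e,\ \ \frac{\sqrt N+\chi+4h\eta}{p_1}-\frac{\sum_je_j}{p_1^2}\Bigr)
\in\R^{r+1}/\Z^{r+1}.
$$
By the choice of $\Theta$, this happens for some $\theta\in[0,\Theta]$, whatever the value of
$N$. Since $p_1=\sqrt{2U(q)}$, the proof is complete.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:B}]
The interval $(A_0,A_1)$ meets $(r-\frac12,r)$ for some $r\geq1$. We choose $q$ in the
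intersection, outside the exceptional set of proposition \ref{prop:Existence}. For all large $N$
there is then a barrier whose speed satisfies $V^2/2N=U(q)+O(N^{-1/2})$, and we have
$U(A_0)<U(q)<U(A_1)$.

Let $\cA_\lambda(z)\leq A_0$. We may assume that $z$ is not a fixed point, so that it lies on a
bounce. By lemma \ref{lem:Energy}, the entry speed of this bounce is less than $V$ when $N$ is
large, uniformly in $z$. By proposition \ref{prop:Barrier}, the forward orbit of $z$ is an
infinite succession of bounces, all with exit speed at most $V$. Each of them contains a point
whose two coordinates are outgoing terms in the free interval, and the energy of that point is
at most $V^2/2N$. Applying lemma \ref{lem:Energy} to each bounce separately, we conclude that
$$
\cH_\lambda(F^n(z))\leq U(q)+O(N^{-1/2})<U(A_1)\hskip 40pt n\geq0.
$$
Only finitely many lattice points have energy less than $U(A_1)$, and $F$ is a bijection. Hence
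$z$ is periodic, and the bound holds for all $n\in\Z$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
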